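\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Dt}{\partial_t^{\alpha}}
\DeclareMathOperator*{\osc}{osc}

\title[H\"older continuity with a fractional time derivative]{A short proof of H\"older continuity for a nondivergence parabolic problem with a fractional time derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Allen's H\"older estimate for nonlocal Isaacs equations with a Caputo time derivative. It rests on one explicit barrier in a cylinder that is thin in time. The constants do not depend on the order $\alpha\in(0,1)$ of the time derivative.
\end{abstract}

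\maketitle

\section{Introduction}
Let $0<\alpha<1$ and $0<\sigma<1$. We consider viscosity solutions of
\begin{equation}\label{e:main}
 \Dt u-Iu=f,\qquad
 Iu:=\sup_i\inf_j\ \mathrm{p.v.}\!\int_{\R^n}\frac{u(x+y,t)-u(x,t)}{|y|^{n+2\sigma}}\,a^{ij}(t,x,y)\,dy .
\end{equation}
Here $\Dt$ is the Caputo derivative and $f$ is bounded. The kernels are measurable in $y$ and satisfy
\[
 a^{ij}(t,x,y)=a^{ij}(t,x,-y),\qquad 0<\lambda\le a^{ij}(t,x,y)\le\Lambda .
\]
No regularity in $x$ or $t$ is required of them. Allen \cite[Theorem 4.3]{a15} proved that solutions are H\"older continuous, with an estimate that survives the limit $\alpha\to1$. He treated more general time kernels by the same method in \cite{a18}. We give a simpler proof of the first result. Our version is Theorem \ref{t:holder}, and Remark \ref{r:compare} compares the two statements.

For equations in divergence form with a fractional time derivative, H\"older estimates are due to Zacher \cite{z13} and to Allen, Caffarelli and Vasseur \cite{acv16}. For nondivergence equations with the ordinary time derivative, Silvestre \cite{s11} introduced the method on which \cite{a15} is based. Chang Lara and D\'avila \cite{cd14} obtained estimates for such equations that are also uniform as $\sigma\to1$. Like those of \cite{a15}, ours are not.

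\subsection{Motivation}
Equations such as \eqref{e:main} describe particles that make long jumps and can be trapped for long times \cite{mk00}, for example tracers in a turbulent plasma \cite{dcl04}. The trapping gives the equation a memory, and most of the work in the known proofs goes into handling it.

The arguments in \cite{s11,a15,a18} compare $u$ with $1-m(t)b(x)$, where $b$ is a bump function and $m$ solves, exactly or approximately,
\begin{equation}\label{e:old}
 \Dt m=c\,|\{x\in B_1:u(x,t)\le0\}|-Cm .
\end{equation}
The damping term $-Cm$ pays for the action of $I$ on the bump. It is harmless when $\alpha=1$. When $\alpha<1$ one has to solve \eqref{e:old}, bound the solution from below, and approximate it by subsolutions that are regular enough to be test functions. In \cite{a15} this takes a positivity lemma for Mittag-Leffler functions together with an approximation result from \cite{a18}. The contact point is then analyzed in two cases, according to the size of $b$.

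We avoid these steps by removing the damping. A dilation in time turns the operator into $\Dt-kI$, with $k$ as small as we wish. We then \emph{add} the spatial cutoff to the barrier, rather than multiply by it. The source term lowers the barrier by an amount of order $k$, so a cutoff of height $O(k)$ is enough. The operator $kI$ applied to this cutoff is $O(k^2)$, which is too small to need compensating. The height of the barrier is therefore just the fractional integral of its source, and we can take the source to be a polynomial.

To our knowledge this use of a thin cylinder and an additive barrier is new. The surrounding scheme is not. Letting the time slices of the solution drive the barrier is Silvestre's idea \cite{s11}. Using integrals of the solution in place of measures of level sets, as in Lemma \ref{l:touch}, comes from his later paper \cite{s14}. See also \cite{kss26}, and \cite{rs19} for the elliptic case. The iteration with slowly growing tails goes back to \cite{s06}. None of the results of these papers is used in the proof.

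\subsection{The Caputo Derivative}
As in \cite{acv16,a15}, we use the Marchaud form
\begin{equation}\label{e:marchaud}
 \Dt h(t):=c_\alpha\int_0^\infty\frac{h(t)-h(t-r)}{r^{1+\alpha}}\,dr,
 \qquad c_\alpha:=\frac{\alpha}{\Gamma(1-\alpha)} .
\end{equation}
This is the Caputo derivative with initial time $t_1$ when $h$ is constant on $(-\infty,t_1]$, and it also allows more general histories. Since $1/2\le\Gamma\le1$ on $[1,2]$, we have
\begin{equation}\label{e:gamma}
 1\le\frac1{\Gamma(1+\alpha)}\le2,\qquad
 c_\alpha=\frac{\alpha(1-\alpha)}{\Gamma(2-\alpha)}\le2\alpha(1-\alpha).
\end{equation}
These two bounds are what make our constants independent of $\alpha$.

\subsection{Notation}
\begin{itemize}
 \item $B_r$ is the open ball of radius $r$ about the origin, and $Q_r:=B_r\times(-r^{2\sigma/\alpha},0]$.
 \item $\bar w(t):=|B_1|^{-1}\int_{B_1}w(x,t)\,dx$ is the mean of a time slice.
 \item $c_0:=\min\{1,\ 2^{-n-2\sigma}\lambda|B_1|\}$.
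 \item A constant is \emph{universal} if it depends only on $n,\sigma,\lambda,\Lambda$.
 \item All functions are Borel measurable.
\end{itemize}

\subsection{Outline}
Section \ref{s:viscosity} recalls viscosity solutions and gives the inequality that holds at a contact point. Section \ref{s:caputo} contains two computations with $\Dt$. In Section \ref{s:holder} we construct the barrier and prove the theorem.

\section{Viscosity Solutions and Pucci's Extremal Operators}\label{s:viscosity}
For an even function $a$ with $\lambda\le a\le\Lambda$, let
\[
 L_au(x,t):=\frac12\int_{\R^n}\frac{u(x+y,t)+u(x-y,t)-2u(x,t)}{|y|^{n+2\sigma}}\,a(y)\,dy .
\]
The extremal operators of \cite{cs09} are $M^+u:=\sup_aL_au$ and $M^-u:=\inf_aL_au$. They satisfy $M^-u\le Iu\le M^+u$ and $M^+(-u)=-M^-u$.

Let $u$ be continuous in a cylinder $Q=B_r\times(t_1,t_2]$. We say that $\Dt u-Iu\le f$ in $Q$ in the viscosity sense if the following holds. Suppose $\phi$ is smooth on a cylinder $\C=B_\epsilon(x_0)\times(t_0-\epsilon',t_0]\subset Q$, with $\phi\ge u$ in $\C$ and equality at $(x_0,t_0)$. Then the function $v$ that equals $\phi$ in $\C$ and $u$ elsewhere satisfies $\Dt v-Iv\le f$ at $(x_0,t_0)$. The reverse inequality is defined by touching from below, and a solution satisfies both inequalities. We use the same definition with other operators in place of $I$.

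In particular, a solution of \eqref{e:main} with $|f|\le F$ satisfies
\begin{equation}\label{e:pucci}
 \Dt u-M^+u\le F,\qquad \Dt u-M^-u\ge-F .
\end{equation}
These two inequalities are all that we use.

When a test function lies above a subsolution everywhere, the gap between the two improves the viscosity inequality.

\begin{lemma}\label{l:touch}
Let $k>0$. Let $w$ be bounded in $\R^n\times(-\infty,0]$ and continuous in $Q_1$, with $\Dt w-kM^+w\le F$ in $Q_1$. Suppose $\phi\ge w$ in $\R^n\times(-\infty,0]$, with equality at $(x_0,t_0)\in Q_1$. Suppose also that $\phi$ is smooth in $Q_1$ and that the integrals defining $\Dt\phi$ and $L_a\phi$ at $(x_0,t_0)$ converge absolutely. Then
\[
 \Dt\phi(x_0,t_0)-kM^+\phi(x_0,t_0)+c_0k\big(\bar\phi(t_0)-\bar w(t_0)\big)\le F .
\]
\end{lemma}

\begin{proof}
Let $v$ equal $\phi$ in a small cylinder $\C$ as above and $w$ elsewhere. The function $\psi:=\phi-v$ is nonnegative and vanishes in $\C$. Hence $\Dt\psi(x_0,t_0)\le0$. Since $|z-x_0|\le2$ for $z\in B_1$, we also have, for every $a$,
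\[
 L_a\psi(x_0,t_0)\ge\lambda\int_{\R^n}\frac{\psi(z,t_0)}{|z-x_0|^{n+2\sigma}}\,dz
 \ge\frac{c_0}{|B_1|}\int_{B_1\setminus B_\epsilon(x_0)}(\phi-w)(z,t_0)\,dz .
\]
Substitute $v=\phi-\psi$ in $\Dt v-kM^+v\le F$ and let $\epsilon\to0$.
\end{proof}

\section{Caputo Derivative}\label{s:caputo}
For a continuous function $g$ on $[-1,0]$, define the Riemann--Liouville integral
\[
 Jg(t):=\frac1{\Gamma(\alpha)}\int_{-1}^t(t-s)^{\alpha-1}g(s)\,ds\qquad\text{for }-1<t\le0,
\]
and put $Jg(t):=0$ for $t\le-1$. We need the classical fact that $J$ inverts $\Dt$, and only for polynomials.

\begin{lemma}\label{l:J}
If $g$ is a polynomial, then $Jg$ is continuous on $(-\infty,0]$ and smooth on $(-1,0]$, and $\Dt Jg=g$ on $(-1,0]$. Moreover $0\le J1\le2$.
\end{lemma}

\begin{proof}
By linearity we may take $g(t)=(t+1)^j$. Euler's Beta integral gives
\[
 Jg(t)=\frac{j!}{\Gamma(j+1+\alpha)}(t+1)_+^{j+\alpha}.
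\]
This proves the regularity and, by \eqref{e:gamma}, the bound on $J1$. For $p>0$ and $t>-1$, Fubini's theorem in \eqref{e:marchaud} and the same integral give
\[
 \Dt(t+1)_+^p=\frac1{\Gamma(1-\alpha)}\int_{-1}^t\frac{p(s+1)^{p-1}}{(t-s)^\alpha}\,ds
 =\frac{\Gamma(p+1)}{\Gamma(p+1-\alpha)}(t+1)^{p-\alpha}.
\]
Now take $p=j+\alpha$.
\end{proof}

The next function will control the history of the solution.

\begin{lemma}\label{l:Psi}
The function $\Psi(t):=(|t|^{\alpha/2}-1)_+$ satisfies $\Dt\Psi\ge-4$ on $(-1,0]$.
\end{lemma}

\begin{proof}
For such $t$ we have $\Psi(t)=0$ and $\Psi(t-r)\le(1+r)^{\alpha/2}-1\le\min\{r,r^{\alpha/2}\}$. By \eqref{e:gamma},
\[
 -\Dt\Psi(t)\le2\alpha(1-\alpha)\Big(\frac1{1-\alpha}+\frac2\alpha\Big)\le4 .\qedhere
\]
\end{proof}

\section{H\"older Continuity}\label{s:holder}
Fix a smooth function $\Phi\ge0$ on $\R^n$ with $\Phi=0$ in $B_{1/2}$ and $\Phi(x)=4|x|^\sigma$ for $|x|\ge1$. At points of $B_1$, its second differences with increment $y$ are bounded by a constant times $\min\{|y|^2,|y|^\sigma\}$. Hence $M^+\Phi\le C_0$ in $B_1$ for a universal $C_0>0$. Define the universal constants
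\begin{equation}\label{e:constants}
 A:=C_0+11,\qquad c_1:=\frac{c_0(1-4^{-\sigma})}2,\qquad k:=\frac{c_1}{2A+1},\qquad\kappa:=\sigma k^2 .
\end{equation}
Note that $k<1$. Let $t_*:=2^{-2\sigma/\alpha}$ be the height of $Q_{1/2}$, and set
\[
 \langle w\rangle:=\frac{\alpha}{1-4^{-\sigma}}\int_{-1}^{-t_*}|s|^{\alpha-1}\,\bar w(s)\,ds .
\]
This is a weighted average of $w$ over the part of $Q_1$ that precedes $Q_{1/2}$, normalized so that $\langle1\rangle=1$.

\begin{lemma}\label{l:barrier}
Let $w$ be bounded in $\R^n\times(-\infty,0]$ and continuous on $\overline{Q_1}$, with $\Dt w-kM^+w\le k^2$ in $Q_1$. Assume that
\[
 w\ge0\ \text{ in }Q_1,\qquad w\le r^\kappa\ \text{ in }Q_r\text{ for every }r\ge1,\qquad\langle w\rangle\le\tfrac12 .
\]
Then $w\le1-k^2$ in $Q_{1/2}$.
\end{lemma}

\begin{proof}
The function $\bar w$ is continuous on $[-1,0]$ with values in $[0,1]$. By the Weierstrass theorem there is a polynomial $g$ with
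\[
 c_0(1-\bar w)\le g\le c_0(1-\bar w)+k\quad\text{on }[-1,0].
\]
Thus $0\le g\le2$ on $[-1,0]$, and $0\le Jg\le4$. We claim that $w$ lies below
\[
 \phi(x,t):=1+k\big(\Phi(x)-Jg(t)\big)+k^2\big(A\,J1(t)+\Psi(t)\big)
\]
in all of $\R^n\times(-\infty,0]$.

First let $(x,t)\notin Q_1$, so that $|x|\ge1$ or $t\le-1$. In either case $\Phi(x)-Jg(t)\ge(|x|^\sigma-1)_+$. Put $r:=\max\{|x|,|t|^{\alpha/(2\sigma)}\}\ge1$. The growth assumption and Bernoulli's inequality give
\[
 w(x,t)\le(r^\sigma)^{k^2}\le1+k^2(r^\sigma-1)\le1+k^2(|x|^\sigma-1)_++k^2\Psi(t)\le\phi(x,t).
\]

If the claim fails, then $w-\phi$ therefore attains a positive global maximum $\mu$ at some $(x_0,t_0)\in Q_1$. Apply Lemma \ref{l:touch} to $\phi+\mu$. By Lemmas \ref{l:J} and \ref{l:Psi} and the bound $\phi\ge1-4k$, its three terms satisfy
\begin{align*}
 \Dt\phi(x_0,t_0)&\ge-kg(t_0)+(A-4)k^2,\\
 -kM^+\phi(x_0,t_0)&\ge-C_0k^2,\\
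 c_0k\big(\bar\phi(t_0)+\mu-\bar w(t_0)\big)&\ge c_0k\big(1-\bar w(t_0)\big)-4k^2\ge kg(t_0)-5k^2 .
\end{align*}
Their sum is at least $(A-C_0-9)k^2=2k^2$, whereas Lemma \ref{l:touch} bounds it by $k^2$. This proves the claim.

Now let $(x,t)\in Q_{1/2}$. For $s\le-t_*$ we have $(t-s)^{\alpha-1}\ge|s|^{\alpha-1}$, so
\[
 Jg(t)\ge\frac{c_0}{\Gamma(\alpha)}\int_{-1}^{-t_*}|s|^{\alpha-1}\big(1-\bar w(s)\big)\,ds
 =\frac{2c_1\,(1-\langle w\rangle)}{\Gamma(1+\alpha)}\ge c_1 .
\]
Since $\Phi(x)=\Psi(t)=0$, we conclude that $w\le\phi\le1-c_1k+2Ak^2=1-k^2$ at $(x,t)$.
\end{proof}

\begin{lemma}\label{l:osc}
Let $|v|\le1/4$ in $\R^n\times(-\infty,0]$, let $v$ be continuous on $\overline{Q_1}$, and suppose
\[
 \Dt v-kM^+v\le k^2,\qquad\Dt v-kM^-v\ge-k^2\qquad\text{in }Q_1 .
\]
Then $\osc_{Q_r}v\le r^\kappa$ for every $r>0$.
\end{lemma}

\begin{proof}
The bound is trivial for $r\ge1/2$. We show that if $\rho\le1$ and it holds for all $r\ge\rho$, then it holds for $r=\rho/2$. It then follows for $r\ge1/4$, for $r\ge1/8$, and so on.

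Let
\[
 w_1(x,t):=\frac{v(\rho x,\rho^{2\sigma/\alpha}t)-\inf_{Q_\rho}v}{\rho^\kappa},\qquad
 w_2(x,t):=\frac{\sup_{Q_\rho}v-v(\rho x,\rho^{2\sigma/\alpha}t)}{\rho^\kappa}.
\]
In $Q_1$ both functions are nonnegative and satisfy $\Dt w_i-kM^+w_i\le\rho^{2\sigma-\kappa}k^2\le k^2$. In $Q_r$ with $r\ge1$, both are at most $\rho^{-\kappa}\osc_{Q_{r\rho}}v\le r^\kappa$. Their sum is the constant $\rho^{-\kappa}\osc_{Q_\rho}v\le1$, so $\langle w_i\rangle\le1/2$ for at least one $i$. For this $i$, Lemma \ref{l:barrier} gives $0\le w_i\le1-k^2$ in $Q_{1/2}$. Since $1-k^2\le1-\kappa\le2^{-\kappa}$, we obtain $\osc_{Q_{\rho/2}}v\le(\rho/2)^\kappa$.
\end{proof}

\begin{theorem}\label{t:holder}
Let $u$ be continuous in $B_2\times(-2,0]$. Suppose that in this cylinder $u$ is a viscosity solution of \eqref{e:main} with $|f|\le F$, or more generally that it satisfies \eqref{e:pucci}. Assume that, for some $0\le\beta<1$,
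\begin{equation}\label{e:growth}
 |u(x,t)|\le M\big(1+|x|^{2\sigma}+|t|^\alpha\big)^\beta
\end{equation}
in $X:=(\R^n\times[-2,0])\cup(B_2\times(-\infty,0])$. Then for $(x,t)\in B_2\times(-2,0]$ and $(y,s)\in B_2\times[-2,t]$,
\begin{equation}\label{e:holder}
 |u(x,t)-u(y,s)|\le C(M+F)\,\frac{|x-y|^\kappa+|t-s|^{\kappa\alpha/(2\sigma)}}{R^\kappa},
\end{equation}
where $R:=\min\{2-|x|,\ (2+t)^{\alpha/(2\sigma)}\}$. In particular, on $B_1\times[-1,0]$ the denominator may be omitted. The exponent $\kappa>0$ is universal, and $C$ depends only on $n,\sigma,\lambda,\Lambda,\beta$. Neither depends on $\alpha$.
\end{theorem}

\begin{proof}
We first cut off the tails. Let $\tilde u:=u$ on $X\cap(B_4\times[-4,0])$ and $\tilde u:=0$ elsewhere, so that $|\tilde u|\le21M$. At any point of $B_2\times(-2,0]$, \eqref{e:growth} and \eqref{e:gamma} give
\begin{align*}
 |L_a(u-\tilde u)|&\le CM\int_{|z|\ge4}|z|^{2\sigma\beta-n-2\sigma}\,dz\le CM,\\
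 |\Dt(u-\tilde u)|&\le CM\alpha\int_4^\infty r^{\alpha\beta-1-\alpha}\,dr\le CM .
\end{align*}
The functions $u$ and $\tilde u$ have the same test functions in this cylinder. So $\tilde u$ satisfies \eqref{e:pucci} there, with $F':=F+CM$ in place of $F$.

Next we rescale to a thin cylinder. Let $\rho:=R/2\le1$ and $N:=84M+F'/k$, which we may assume is positive. Define
\[
 v(z,\tau):=N^{-1}\,\tilde u\big(x+\rho z,\ t+(k\rho^{2\sigma})^{1/\alpha}\tau\big).
\]
This change of variables maps $\overline{Q_1}$ into $B_2\times(-2,0]$. It multiplies $\Dt$ by $k\rho^{2\sigma}$ and $M^\pm$ by $\rho^{2\sigma}$. Since $|v|\le1/4$ and $k\rho^{2\sigma}F'/N\le k^2$, Lemma \ref{l:osc} applies to $v$. The point $(z,\tau)$ corresponding to $(y,s)$ lies in $Q_r$ for every
\[
 r>\rho^{-1}\max\big\{|x-y|,\ k^{-1/(2\sigma)}|t-s|^{\alpha/(2\sigma)}\big\}.
\]
Hence $|u(x,t)-u(y,s)|\le Nr^\kappa$ for all such $r$, which gives \eqref{e:holder}.
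\end{proof}

\begin{remark}\label{r:compare}
In \cite[Theorem 4.3]{a15} it is assumed that $|u|\le M$ in $B_2\times[-2,0]$, and that $|u|$ is bounded by $M|4x|^\nu-1$ or $M|4t|^\nu-1$ in the rest of $X$, for a small exponent $\nu$. For any $\nu<\min\{\alpha,2\sigma\}$, these assumptions imply \eqref{e:growth} with $4M$ in place of $M$ and $\beta=\nu/\min\{\alpha,2\sigma\}$. For fixed $\nu$, this $\beta$ stays away from $1$ as $\alpha\to1$.

The estimate in \cite{a15} is printed for $t>0$ with the denominator $t^\kappa$, although $u$ is defined for $t\le0$. We read that $t$ as the elapsed time $T=2+t$, as in the corresponding estimate of \cite{s11}. For $x\in B_1$ our denominator is comparable to $T^{\kappa\alpha/(2\sigma)}$. When $\alpha\le2\sigma$, \eqref{e:holder} therefore also holds with the denominator $T^\kappa$.

When $\alpha>2\sigma$ the printed power has to be replaced by ours, because no smaller power is compatible with scaling. To see this, take $a^{ij}\equiv\lambda$, so that $I\cos x_1=-c\cos x_1$ with $c>0$. The Mittag-Leffler function $E_\alpha$ maps $(-\infty,0]$ into $(0,1]$ by \cite{p48}. The functions
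\[
 u_\epsilon(x,t):=E_\alpha\big(-c\,\epsilon^{-2\sigma}(2+t)_+^\alpha\big)\cos(x_1/\epsilon)
\]
are thus bounded by $1$, and they solve \eqref{e:main} with $f=0$ for $t>-2$. At $T=\epsilon^{2\sigma/\alpha}$ they vary by $2E_\alpha(-c)$ over a distance $\pi\epsilon$. Letting $\epsilon\to0$ shows that a denominator $T^p$ requires $p\ge\kappa\alpha/(2\sigma)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{a15} M.~Allen, \emph{A nondivergence parabolic problem with a fractional time derivative}, Differential Integral Equations \textbf{31} (2018), 215--230; arXiv:1507.04324.

\bibitem{a18} M.~Allen, \emph{H\"older regularity for nondivergence nonlocal parabolic equations}, Calc. Var. Partial Differential Equations \textbf{57} (2018); arXiv:1610.10073.

\bibitem{acv16} M.~Allen, L.~Caffarelli, and A.~Vasseur, \emph{A parabolic problem with a fractional time derivative}, Arch. Ration. Mech. Anal. \textbf{221} (2016), 603--630.

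\bibitem{cs09} L.~Caffarelli and L.~Silvestre, \emph{Regularity theory for fully nonlinear integro-differential equations}, Comm. Pure Appl. Math. \textbf{62} (2009), 597--638.

\bibitem{cd14} H.~Chang Lara and G.~D\'avila, \emph{Regularity for solutions of non local parabolic equations}, Calc. Var. Partial Differential Equations \textbf{49} (2014), 139--172.

\bibitem{dcl04} D.~del-Castillo-Negrete, B.~A. Carreras, and V.~E. Lynch, \emph{Fractional diffusion in plasma turbulence}, Phys. Plasmas \textbf{11} (2004), 3854--3864.

\bibitem{kss26} M.~Kim, L.~Schleef, and R.~W. Schwab, \emph{Partial H\"older regularity for fully nonlinear nonlocal parabolic equations with integrable kernels}, arXiv:2601.15096 (2026).

\bibitem{mk00} R.~Metzler and J.~Klafter, \emph{The random walk's guide to anomalous diffusion: a fractional dynamics approach}, Phys. Rep. \textbf{339} (2000), 1--77.

\bibitem{p48} H.~Pollard, \emph{The completely monotonic character of the Mittag-Leffler function $E_a(-x)$}, Bull. Amer. Math. Soc. \textbf{54} (1948), 1115--1116.

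\bibitem{rs19} X.~Ros-Oton and J.~Serra, \emph{The boundary Harnack principle for nonlocal elliptic operators in non-divergence form}, Potential Anal. \textbf{51} (2019), 315--331.

\bibitem{s06} L.~Silvestre, \emph{H\"older estimates for solutions of integro-differential equations like the fractional Laplace}, Indiana Univ. Math. J. \textbf{55} (2006), 1155--1174.

\bibitem{s11} L.~Silvestre, \emph{On the differentiability of the solution to the Hamilton--Jacobi equation with critical fractional diffusion}, Adv. Math. \textbf{226} (2011), 2020--2039.

\bibitem{s14} L.~Silvestre, \emph{Regularity estimates for parabolic integro-differential equations and applications}, Proceedings of the International Congress of Mathematicians (Seoul, 2014), Vol.~III, 873--894.

\bibitem{z13} R.~Zacher, \emph{A De Giorgi--Nash type theorem for time fractional diffusion equations}, Math. Ann. \textbf{356} (2013), 99--146.

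\end{thebibliography}

\end{document}
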